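\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\title[Decay for the Gross-Pitaevskii equation linearized around a vortex]{A short proof of the decay estimates for the Gross-Pitaevskii equation linearized around a vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^\infty$ and $L^2$ estimates of Collot, Germain and Pacherie for the planar Gross-Pitaevskii equation linearized around the degree-one vortex, and we extend the pointwise bounds to $L^1$ data. The eigenvalue problem is split into two scalar equations whose coupling is small at both ends of the spectrum. No special functions, matched asymptotics or solutions at complex energy are needed.
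\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Gross-Pitaevskii equation and its vortex}
The equation
\begin{equation}\tag{GP}
i\partial_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0,\qquad x\in\mathbb R^2,
\end{equation}
is a basic model for superfluids and condensates. Its flow preserves the class of functions $f(r)e^{i\theta}$, on which the Laplacian acts through $\Delta_1=\partial_r^2+r^{-1}\partial_r-r^{-2}$. The vortex of degree one is the steady state $\rho(r)e^{i\theta}$, where
\begin{equation}\label{rho}
\Delta_1\rho=\rho^3-\rho,\qquad \rho(0)=0,\qquad \rho(\infty)=1.
\end{equation}
This article is about the decay of linear perturbations of the vortex within the same class.

\subsection{The linearized operator}
Set
$$
A=-\Delta_1+\rho^2-1,\qquad B=A+2\rho^2 .
$$
Written for a perturbation and its conjugate, the linearized flow is generated by
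$$
\mathcal H=\begin{pmatrix}A+\rho^2&\rho^2\\-\rho^2&-A-\rho^2\end{pmatrix}.
$$
If $(\phi_1(t),\phi_2(t))^\top=e^{it\mathcal H}\phi$, then $\alpha=\phi_1+\phi_2$ and $\beta=i(\phi_1-\phi_2)$ solve
\begin{equation}\label{evol}
\partial_t\alpha=A\beta,\qquad \partial_t\beta=-B\alpha .
\end{equation}
Three features put this system outside the standard theory.
\begin{itemize}
\item The operator $\mathcal H$ is not self-adjoint and has no spectral gap. Its dispersion relation is $\lambda=\xi\kappa$, where $\kappa=\sqrt{\xi^2+2}$.
\item The potential $q=2(1-\rho^2)$ decays only like $r^{-2}$.
\item Zero is a resonance, since $A\rho=0$.
\end{itemize}

\subsection{Generalized eigenfunctions and decay}
Decay for matrix Schr\"odinger operators in one variable is classically derived from an eigenfunction expansion \cite{BP,KS}. For the vortex, Weinstein and Xin \cite{WX} ruled out growing modes, and Palacios and Pusateri \cite{PP} proved decay for the relativistic flow, in which $A$ and $B$ decouple. The linearization of (GP) around the constant $1$ was estimated by Gustafson, Nakanishi and Tsai \cite{GNT}.

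The decay of $e^{it\mathcal H}$ is a theorem of Collot, Germain and Pacherie \cite{CGP}, and theirs is the only proof that we know of. They construct oscillating, decaying and growing solutions of $\mathcal H\psi=\lambda\psi$ from Bessel functions, and match them separately for large and for small $\lambda$. They then prove that the resulting transform is invertible, using a compactness argument. Independently, L\"uhrmann, Schlag and Shahshahani \cite{LSS} obtained the transform and the $L^2$ bounds at small energies, by solving the matching problem for complex $\lambda$. See \cite{LS} for the hyperbolic plane.

\subsection{A factorization}
Our proof rests on the identity
$$
BA-\lambda^2=(B+\xi^2)(A-\xi^2)-\xi^2q .
$$
After conjugation by $\rho$, the factor $A-\xi^2$ is inverted by Gronwall's lemma and the factor $B+\xi^2$ by the maximum principle, for all $\xi>0$ at once. Relative to their product, the last term has size $\xi/(1+\xi^2)$. It can therefore be absorbed both as $\xi\to0$ and as $\xi\to\infty$, and the Fredholm alternative covers the frequencies in between. The same estimate bounds the derivative in $\xi$. Completeness is obtained by multiplying an outgoing solution by $e^{-\eta\jb r}$, which approximates the resolvent well enough to identify the spectral measure.

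Several ingredients are borrowed. The sign argument in Lemma \ref{unique} is that of \cite[Section 9]{CGP}. The identity $B(\rho+r\rho')=2\rho$, the variable $y=\xi r$ and the splitting at $\xi=t^{-1/3}$ also appear in \cite{CGP}. Separating an oscillatory channel from a coercive one is in the spirit of Feshbach \cite{Fe}, and dilations are a known tool for low frequency resolvent bounds \cite{Bo,BR}. The passage to the self-adjoint operator $B^{1/2}AB^{1/2}$, and the link between outgoing flux and spectral density, are standard.

\subsection{Main results}

\subsubsection{Decay for the group $e^{it\mathcal H}$}
All Lebesgue norms refer to the measure $r\dd r$. We write
$$
\|f\|_{L^{p,s}}=\|\jb r^sf\|_{L^p},\qquad M(\phi)=\jb{\phi,(\rho,\rho)^\top}.
$$

\begin{thm}[Decay for localized data, {\cite[Theorem 1.1]{CGP}}]\label{main}
Fix $\epsilon>0$ and let $\phi\in L^{2,1+\epsilon}$.
\begin{itemize}
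\item[(i)] \emph{Large times.} If $t\ge2$,
$$
\|e^{it\mathcal H}\phi\|_{L^\infty}\lesssim t^{-2/3}\|\phi\|_{L^{2,1+\epsilon}},\qquad
\|e^{it\mathcal H}\phi\|_{L^2}\lesssim\sqrt{\ln t}\,\|\phi\|_{L^{2,1+\epsilon}}.
$$
\item[(ii)] \emph{Orthogonal data.} If $t\ge2$, $\phi\in L^{2,2+\epsilon}$ and $M(\phi)=0$,
$$
\|e^{it\mathcal H}\phi\|_{L^\infty}\lesssim t^{-1}\|\phi\|_{L^{2,2+\epsilon}},\qquad
\|e^{it\mathcal H}\phi\|_{L^2}\lesssim\|\phi\|_{L^{2,1+\epsilon}}.
$$
\item[(iii)] \emph{General data.} If $t\ge2$,
\begin{align*}
\|e^{it\mathcal H}\phi\|_{L^\infty}&\lesssim t^{-1}\|\phi\|_{L^{2,2+\epsilon}}+t^{-2/3}|M(\phi)|,\\
\|e^{it\mathcal H}\phi\|_{L^2}&\lesssim\|\phi\|_{L^{2,1+\epsilon}}+\sqrt{\ln t}\,|M(\phi)|.
\end{align*}
\item[(iv)] \emph{Short times.} If $0<t<2$, then $\|e^{it\mathcal H}\phi\|_{L^\infty}\lesssim t^{-1}\|\phi\|_{L^{2,1+\epsilon}}$.
\end{itemize}
\end{thm}

We deduce it from a stronger statement.

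\begin{thm}[Decay for integrable data]\label{L1}
For $t>0$, $0<\delta\le1$ and $\phi\in L^2\cap L^1$,
\begin{align}
\|e^{it\mathcal H}\phi\|_{L^2}&\lesssim_\delta\|\phi\|_{L^2}+\|\phi\|_{L^{1,\delta}}+\sqrt{\ln(2+t)}\,|M(\phi)|,\label{est1}\\
\|e^{it\mathcal H}\phi\|_{L^\infty}&\lesssim(t^{-1}+t^{-2/3})\|\phi\|_{L^1},\label{est2}\\
\|e^{it\mathcal H}\phi\|_{L^\infty}&\lesssim t^{-1}\|\phi\|_{L^{1,1}}+t^{-2/3}|M(\phi)|.\label{est3}
\end{align}
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item No result of \cite{CGP} or \cite{LSS} is used. Beyond textbook analysis, we rely only on the basic properties of $\rho$ and on the four classical theorems stated in Section \ref{classical}.
\item With the nonlinear problem in view, \cite{CGP} also gives finer expansions of the eigenfunctions, with derivatives of all orders. Theorem \ref{main} does not require them and we do not reprove them.
\end{itemize}
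\end{rem}

\subsubsection{Scattering for the operator $\mathcal H$}
Let $\xi>0$ and $F\in\mathcal D=C_c^\infty(0,\infty)$. We call $(a,b)$ a \emph{scattering solution} with source $F$ and amplitudes $\gamma_\pm\in\mathbb C$ if $ae^{i\theta}$ and $be^{i\theta}$ are smooth on $\mathbb R^2$,
\begin{equation}\label{stat}
Ab=\xi^2a,\qquad Ba=\kappa^2b+\xi^{-2}F,
\end{equation}
and, for $f\in\{a,b\}$ and $k\in\{0,1\}$,
\begin{equation}\label{asym}
\partial_r^kf=(\xi r)^{-1/2}\sum_\pm(\pm i\xi)^k\gamma_\pm e^{\pm i\xi r}+o(r^{-1/2})\qquad\text{as }r\to\infty .
\end{equation}

\begin{thm}[Generalized eigenfunctions]\label{eigen}\leavevmode
\begin{itemize}
\item[(i)] \emph{Existence and uniqueness.} Given $\xi>0$, $F\in\mathcal D$ and $\gamma_-\in\mathbb C$, there is exactly one scattering solution. We denote it by $(a_\xi,b_\xi)$ when $F=0$ and $\gamma_-=1$.
\item[(ii)] \emph{Oscillations.} For $f\in\{a,b\}$ we have $f_\xi(r)=\sum_\pm e^{\pm i\xi r}f_\pm(\xi,r)$, where $f_\pm$ and $\partial_\xi f_\pm$ are continuous and
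$$
|f_\pm|+|\xi\partial_\xi f_\pm|\lesssim m(\xi,r):=\frac{\min(1,\jb\xi r)}{\jb{\xi r}^{1/2}} .
$$
\item[(iii)] \emph{Zero frequency.} If $\xi\le2$, then $|\partial_\xi b_\xi(r)|\lesssim\jb r$. There is $c_0\in\mathbb C$ such that $b_\xi\to c_0\rho$ pointwise as $\xi\to0$.
\end{itemize}
\end{thm}

\subsubsection{Distorted Fourier transform}
Let $\dd\mu=\xi\dd\xi/2\pi$ on $(0,\infty)$, and for $f\in\mathcal D$ set
$$
\mathcal F_af(\xi)=\jb{f,a_\xi},\qquad \mathcal F_bf(\xi)=\jb{f,b_\xi}.
$$

\begin{thm}[Diagonalization]\label{fourier}
Both maps extend to $L^2$, with
\begin{equation}\label{parseval}
\|\mathcal F_af\|_{L^2(\mu)}\sim\|\mathcal F_bf\|_{L^2(\mu)}\sim\|f\|_{L^2},\qquad
\jb{f,g}=\int\mathcal F_af\,\overline{\mathcal F_bg}\dd\mu .
\end{equation}
If $(\alpha,\beta)$ solves \eqref{evol} with data $\alpha_0,\beta_0\in\mathcal D$, then $\widehat\alpha=\mathcal F_b\alpha$ and $\widehat\beta=\mathcal F_a\beta$ are given by
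\begin{equation}\label{group}
\widehat\alpha=\cos(t\lambda)\widehat\alpha_0+\frac\xi\kappa\sin(t\lambda)\widehat\beta_0,\qquad
\widehat\beta=\cos(t\lambda)\widehat\beta_0-\frac\kappa\xi\sin(t\lambda)\widehat\alpha_0 .
\end{equation}
\end{thm}

\subsection{Organization of the paper}
\textit{Section \ref{secnot}} fixes the notation.

\textit{Section \ref{secgen}} contains the quoted results, the positivity of $A$ and $B$, and Green's identity.

\textit{Section \ref{secspec}} derives Theorem \ref{fourier} from Theorem \ref{eigen}.

\textit{Section \ref{secest}} proves Theorems \ref{L1} and \ref{main}. One oscillatory integral gives all the pointwise bounds.

\textit{Section \ref{secscat}} proves Theorem \ref{eigen}. It does not depend on Sections \ref{secspec} and \ref{secest}.

\section{Notations}\label{secnot}

\step{Inequalities.} The constants in $\lesssim$ and $\sim$ are independent of time, position, frequency and data. Those in $O(\cdot)$ and $o(\cdot)$ may depend on $\xi$ and on the functions at hand.

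\step{Function spaces.} We write $\jb x=\sqrt{1+x^2}$ and $\jb{f,g}=\int_0^\infty f\cdot\overline g\,r\dd r$, and $\|\cdot\|$ is the $L^2$ norm. The space $H^k$ consists of the $f$ such that $fe^{i\theta}\in H^k(\mathbb R^2)$. The operators $A$ and $B$ are self-adjoint on $H^2$, with form domain $H^1$, in which $\mathcal D$ is dense.

\step{Cut-off function.} We fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\step{Functions of the frequency.} For $\xi>0$ we set $E=\lambda^2=\xi^4+2\xi^2$. Then
$$
E'=2\xi(\xi^2+\kappa^2),\qquad \sqrt2\le\lambda'=\frac{2+2\xi^2}\kappa\sim\jb\xi,\qquad \lambda''=\frac{2\xi^3+6\xi}{\kappa^3}\sim\frac\xi{\jb\xi}.
$$

\section{Generalities}\label{secgen}

\subsection{Classical results}\label{classical}
By \cite{CEQ,HH}, the profile $\rho$ exists, $\rho e^{i\theta}$ is smooth on $\mathbb R^2$, $\rho'>0$ on $[0,\infty)$, and $1-\rho=O(r^{-2})$. In particular $\rho\sim r/(1+r)$. We also use the following.
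\begin{itemize}
\item \emph{Levinson's theorem} \cite[Chapter 3, Theorem 8.1]{CL}. Suppose that the constant matrix $C$ has distinct eigenvalues $s_j$, with eigenvectors $p_j$, and that $R(r)$ is integrable at infinity. Then $Z'=(C+R)Z$ has a basis of solutions $e^{s_jr}(p_j+o(1))$.
\item \emph{The Fatou--de la Vall\'ee Poussin theorem} \cite[Section 3.4]{Te}. The vertical boundary limit of the Poisson integral of a finite positive measure on $\mathbb R$ equals its density almost everywhere. The singular part is carried by the set where this limit is infinite.
\item \emph{The L\"owner--Heinz inequality} \cite{He}. For self-adjoint operators, $0\le S_1\le S_2$ implies $S_1^{1/2}\le S_2^{1/2}$, both in the sense of forms.
\item \emph{Van der Corput's lemma} \cite[Chapter VIII, \S1]{St}. If $\Phi''\ge L>0$ on an interval $J$, then $|\int_Je^{i\Phi}g|\lesssim L^{-1/2}(\sup_J|g|+\int_J|g'|)$.
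\end{itemize}

\subsection{The operators $A$ and $B$}

\begin{lem}[The coefficients]\label{coef}
Let $n=1+2r\rho'/\rho\ge1$. Then $B((1+n)\rho)=4\rho$, and
$$
|\partial_r^kq|+|\partial_r^k(n-1)|\lesssim_k\jb r^{-2-k}\qquad\text{for }k\ge0 .
$$
\end{lem}

\begin{proof}
The function $f=s\rho(sr)$ solves $\Delta_1f=f^3-s^2f$. Differentiating at $s=1$ gives $B(\rho+r\rho')=2\rho$, which is the identity.

Since $q$ and $n$ are smooth and even in $r$, it remains to show that $\rho_k=(r\partial_r)^k\rho$ is $O(r^{-2})$ for $k\ge1$. All derivatives of $\rho e^{i\theta}$ are bounded by elliptic regularity, so $\rho_k$ grows at most polynomially. By \eqref{rho}, $\Delta_1\rho_k=(r\partial_r+2)^k(\rho^3-\rho)$, so $B\rho_k=O(r^{-2})$ by induction on $k$. The potential of $B$ tends to $2$. On a fixed half-line, the maximum principle thus gives $|\rho_k|\le Cr^{-2}+\eta e^r$ for every $\eta>0$.
\end{proof}

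In particular, $\mathcal H$ is a bounded perturbation of $\operatorname{diag}(-\Delta_1,\Delta_1)$ on each $H^k$, so $e^{it\mathcal H}$ is a strongly continuous group on each $H^k$.

\begin{lem}[Self-adjoint reduction]\label{reduction}
We have $A\ge0$ and $B\gtrsim1$. The form $\|A^{1/2}B^{1/2}h\|^2$ on $H^2$ defines an injective self-adjoint operator $T\ge0$, such that $TB^{-1/2}f=B^{1/2}Af$ for $f\in H^4$ and
\begin{equation}\label{heinz}
\|(1+T)^{1/4}B^{-1/2}f\|\sim\|f\|\sim\|(1+T)^{-1/4}B^{1/2}f\|\qquad\text{for }f\in H^1 .
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma=(1+n)\rho$. Since $A\rho=0$ and $B\sigma=4\rho$, integration by parts gives, for $f\in\mathcal D$ and then for $f\in H^1$,
$$
\jb{Af,f}=\|\rho(f/\rho)'\|^2,\qquad \jb{Bf,f}=\|\sigma(f/\sigma)'\|^2+4\|(1+n)^{-1/2}f\|^2 .
$$
Hence $B\gtrsim1$ and $A\ge0$. Moreover $A$ is injective, because $\rho\notin L^2$. Next,
$$
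\|A^{1/2}B^{1/2}h\|^2=\|Bh\|^2-2\|\rho B^{1/2}h\|^2,\qquad 2\|\rho B^{1/2}h\|^2\le\tfrac12\|Bh\|^2+2\|h\|^2 .
$$
So the form is closed and $1+T\sim B^2$. The L\"owner--Heinz inequality gives $(1+T)^{1/2}\sim B$, and therefore $(1+T)^{-1/2}\sim B^{-1}$. This is \eqref{heinz}. The other two claims on $T$ follow from its definition.
\end{proof}

\begin{lem}[Green's identity]\label{green}
Let $(a,b)$ and $(\widetilde a,\widetilde b)$ be scattering solutions at the same frequency, with sources $F$ and $0$ and amplitudes $\gamma_\pm$ and $\widetilde\gamma_\pm$. Then
$$
\xi\jb{F,\widetilde a}=-iE'(\xi)\big(\gamma_+\overline{\widetilde\gamma_+}-\gamma_-\overline{\widetilde\gamma_-}\big).
$$
In particular $|\widetilde\gamma_+|=|\widetilde\gamma_-|$.
\end{lem}

\begin{proof}
Let $W(f,g)=r(f\overline g'-f'\overline g)$. By \eqref{stat}, the function $\xi^2W(a,\widetilde a)+\kappa^2W(b,\widetilde b)$ has derivative $rF\overline{\widetilde a}$, and it vanishes at $r=0$. By \eqref{asym}, both Wronskians tend to $-2i(\gamma_+\overline{\widetilde\gamma_+}-\gamma_-\overline{\widetilde\gamma_-})$. For the last claim, take the two solutions equal.
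\end{proof}

\section{Spectral resolution of $\mathcal H$}\label{secspec}

\subsection{The spectral measure}

\begin{prop}\label{measure}
For $F\in\mathcal D$ and every bounded Borel function $\varphi$,
$$
\jb{\varphi(T)B^{-1/2}F,B^{-1/2}F}=\int\varphi(\lambda^2)\,\kappa^{-2}|\jb{F,a_\xi}|^2\dd\mu .
$$
\end{prop}

\begin{proof}
Fix $\xi>0$. Let $(a,b)$ be the scattering solution with source $F$ and $\gamma_-=0$. By \eqref{stat} and Lemma \ref{green},
\begin{equation}\label{outgoing}
(BA-E)b=F,\qquad |\gamma_+|=\xi|\jb{F,a_\xi}|/E' .
\end{equation}
The equations show that \eqref{asym} holds for $b$ up to $k=4$. Set $b^\eta=e^{-\eta\jb r}b\in H^4$ and $z=E+i\eta E'$, and let $\eta\to0^+$. We shall use that, for a bounded function $h$,
\begin{equation}\label{abel}
\lim_{r\to\infty}r|h|^2=L\quad\Longrightarrow\quad 2\eta\|e^{-\eta\jb r}h\|^2\to L .
\end{equation}

\step{Step 1: an approximate resolvent.} Expand
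$$
e^{\eta\jb r}BAe^{-\eta\jb r}=BA+\sum_{j=1}^4\eta^jD_j .
$$
The $D_j$ are differential operators of order at most $3$, and $D_jb=O(\jb r^{-1/2})$. As $r\to\infty$, the coefficients of $BA$ tend to those of $\partial_r^4-2\partial_r^2$, and the coefficients of $D_1$ tend to those of $-4\partial_r^3+4\partial_r$. Since $\gamma_-=0$, it follows that $D_1b-iE'b=o(r^{-1/2})$. By \eqref{outgoing} and \eqref{abel},
$$
\|(BA-z)b^\eta-F\|=o(\eta^{1/2}).
$$
Now $(T-z)B^{-1/2}b^\eta=B^{-1/2}(BA-z)b^\eta$, and $(T-z)^{-1}$ has norm at most $(\eta E')^{-1}$. Hence
$$
\|(T-z)^{-1}B^{-1/2}F-B^{-1/2}b^\eta\|=o(\eta^{-1/2}).
$$

\step{Step 2: the Poisson integral.} By \eqref{abel}, $2\eta\|b^\eta\|^2\to|\gamma_+|^2/\xi$. Since $(B-\kappa^2)b=o(r^{-1/2})$, we also have $\|(B-\kappa^2)b^\eta\|=o(\eta^{-1/2})$, and so $\|B^{-1}b^\eta-\kappa^{-2}b^\eta\|=o(\eta^{-1/2})$. Therefore
$$
\frac{\operatorname{Im}z}\pi\|(T-z)^{-1}B^{-1/2}F\|^2\longrightarrow\frac{E'|\gamma_+|^2}{2\pi\xi\kappa^2}=\frac{\xi|\jb{F,a_\xi}|^2}{2\pi\kappa^2E'} .
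$$
The left side is the Poisson integral of the spectral measure of $B^{-1/2}F$. Its limit is finite for \emph{every} $E>0$. So this measure is absolutely continuous on $(0,\infty)$, with the displayed density. It has no atom at $0$ because $T$ is injective. It remains to substitute $\dd E=E'\dd\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{fourier}}
By Proposition \ref{measure}, the map $B^{-1/2}F\mapsto\kappa^{-1}\jb{F,a_\xi}$ extends from the dense set $B^{-1/2}\mathcal D$ to an isometry $U:L^2\to L^2(\mu)$. By polarization, $U^*\varphi(\lambda^2)U=\varphi(T)$. Expanding the square of the norm of $U\varphi(T)h-\varphi(\lambda^2)Uh$ then shows that $U\varphi(T)=\varphi(\lambda^2)U$.

For $f\in\mathcal D$ we have $Bf\in\mathcal D$ and $\jb{Bf,a_\xi}=\kappa^2\jb{f,b_\xi}$. Thus, on $\mathcal D$,
$$
\mathcal F_a=\kappa\,UB^{-1/2},\qquad \mathcal F_b=\kappa^{-1}UB^{1/2}.
$$
Use these formulas to define both maps on $H^1$. Since $\kappa\sim(1+\lambda^2)^{1/4}$, \eqref{heinz} gives the norm equivalences in \eqref{parseval}, and hence the extensions to $L^2$. The identity in \eqref{parseval} reads $\jb{f,g}=\jb{B^{-1/2}f,B^{1/2}g}$.

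Finally, Lemma \ref{reduction} gives $\mathcal F_aB=\kappa^2\mathcal F_b$ and $\mathcal F_bA=\xi^2\mathcal F_a$ on $H^4$. So \eqref{evol} becomes $\partial_t\widehat\alpha=\xi^2\widehat\beta$, $\partial_t\widehat\beta=-\kappa^2\widehat\alpha$, whose solution is \eqref{group}.\qed

\section{Estimates on the evolution group}\label{secest}

Since $e^{it\mathcal H}$ is bounded on $L^2$ for fixed $t$, it suffices by density to prove Theorem \ref{L1} for $\phi\in\mathcal D\times\mathcal D$. Write $M=M(\phi)=\jb{\alpha_0,\rho}$. By Theorem \ref{eigen}, $|b_\xi-c_0\rho|\lesssim\min(1,\xi\jb r)$ for $\xi\le2$. Hence, for such $\xi$ and $0<\delta\le1$,
\begin{equation}\label{low}
|\widehat\alpha_0(\xi)-\overline{c_0}M|\lesssim\xi^\delta\|\phi\|_{L^{1,\delta}},\qquad |\partial_\xi\widehat\alpha_0(\xi)|\lesssim\|\phi\|_{L^{1,1}} .
\end{equation}

\subsection{$L^2$ estimates}
The only unbounded multiplier in \eqref{group} is $\kappa/\xi$, near $\xi=0$. By \eqref{parseval} and \eqref{low},
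$$
\|e^{it\mathcal H}\phi\|^2\lesssim\|\phi\|^2+\int_0^1\min(1,t\xi)^2\Big(|M|^2+\xi^{2\delta}\|\phi\|_{L^{1,\delta}}^2\Big)\frac{\dd\xi}\xi .
$$
This proves \eqref{est1}.

\subsection{Pointwise decay: a model case}

\begin{lem}[An oscillatory integral]\label{model}
Let $t>0$, $x\in\mathbb R$ and $h\in C_c^1(0,\infty)$. Assume that $H=|h|+\xi|h'|$ satisfies
$$
H(\xi)\le\jb{x\xi}^{-1/2},\qquad \int_1^\infty H\frac{\dd\xi}\xi\le1 .
$$
Then, for $j\in\{0,1\}$,
$$
\Big|\int_0^\infty e^{i(t\lambda-x\xi)}\Big(\frac\kappa\xi\Big)^jh\,\xi\dd\xi\Big|\lesssim\frac{\jb t^{j/3}}t .
$$
\end{lem}

\begin{proof}
Let $\Phi=t\lambda-x\xi$ and $\tau=\min(1,t^{-1/3})$. We must bound the integral by $t^{-1}\tau^{-j}$. The amplitude $g=(\kappa/\xi)^j\xi h$ satisfies $|g|+\xi|g'|\lesssim G:=(\kappa/\xi)^j\xi H$. On an interval $J$ where $|\Phi'|\gtrsim\xi\Phi''$, one integration by parts gives
\begin{equation}\label{ibp}
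\Big|\int_Je^{i\Phi}g\dd\xi\Big|\lesssim\sup_J\frac G{|\Phi'|}+\int_J\frac G{|\Phi'|}\frac{\dd\xi}\xi .
\end{equation}

\step{Case 1: $x\le t$.} Here $\Phi'\gtrsim t\jb\xi$. The interval $[0,\tau^3]$ contributes $\lesssim\tau^3\le t^{-1}$. By \eqref{ibp}, the rest contributes $\lesssim t^{-1}(1+\int_{\tau^3}^1\xi^{-j}\dd\xi)\lesssim t^{-1}\tau^{-j}$.

\step{Case 2: $x>t$.} Here $H\le(t\xi)^{-1/2}$, so $[0,\tau]$ contributes $\lesssim t^{-1/2}\tau^{3/2-j}\le t^{-1}\tau^{-j}$. On $[\tau,\infty)$ we have $G\lesssim\tau^{-j}\xi H$. Let $\xi_0$ be the positive zero of $\Phi'$, or $\xi_0=0$ if there is none, and let $J_0=[\xi_0/2,2\xi_0]\cap[\tau,\infty)$.

If $J_0$ is not empty, then $x=t\lambda'(\xi_0)\sim t\jb{\xi_0}$. By van der Corput's lemma, $J_0$ contributes
$$
\lesssim\Big(\frac{t\xi_0}{\jb{\xi_0}}\Big)^{-1/2}\tau^{-j}\xi_0\,\big(t\jb{\xi_0}\xi_0\big)^{-1/2}=t^{-1}\tau^{-j}.
$$
At most two intervals remain. On them $|\Phi'|\gtrsim t\xi^2/\jb\xi\sim\xi\Phi''$, as one sees by integrating $\Phi''$ over $[\xi/2,\xi]$ or $[\xi,2\xi]$. Therefore $t\tau^jG/|\Phi'|\lesssim\jb\xi H/\xi$. This is $\lesssim H$ for $\xi\ge1$, and $\lesssim(\tau/\xi)^{3/2}$ for $\tau\le\xi<1$. We conclude by \eqref{ibp}.
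\end{proof}

\subsection{Pointwise decay: the main result}
We prove \eqref{est2} and \eqref{est3}. Call $c(\xi)$ a \emph{symbol} if $|c|+\xi|c'|\lesssim1$. The cut-offs $\chi_R=\chi(\xi/R)-\chi(R\xi)$ are symbols, uniformly in $R\ge2$.

\step{Step 1: kernels.} Let $f,\widetilde f\in\{a,b\}$, let $c$ be a symbol and let $j\in\{0,1\}$. We claim that, uniformly in $r$, $s$ and $R$,
\begin{equation}\label{kernel}
\Big|\int e^{\pm it\lambda}\Big(\frac\kappa\xi\Big)^jc\,\chi_R\,f_\xi(r)\overline{\widetilde f_\xi(s)}\dd\mu\Big|\lesssim\frac{\jb t^{j/3}}t .
\end{equation}
By Theorem \ref{eigen}(ii), this is a sum of four integrals as in Lemma \ref{model}, or of their conjugates, with $x=\pm r\pm s$ and $H\lesssim m(\xi,r)m(\xi,s)$. The first hypothesis holds up to a constant because $|x|\le2\max(r,s)$. So does the second, because $m(\xi,r)\lesssim\min(\xi r,(\xi r)^{-1/2})$ for $\xi\ge1$. The same proof gives \eqref{kernel} with the factor $\overline{\widetilde f_\xi(s)}$ deleted.

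\step{Step 2: integrable data.} By \eqref{parseval}, $\alpha(t)$ and $\beta(t)$ are the limits in the sense of distributions, as $R\to\infty$, of
$$
\int\chi_R\,\widehat\alpha(t,\xi)\,a_\xi(r)\dd\mu\qquad\text{and}\qquad\int\chi_R\,\widehat\beta(t,\xi)\,b_\xi(r)\dd\mu .
$$
Insert \eqref{group} and the integrals defining $\widehat\alpha_0$ and $\widehat\beta_0$. Since $\xi/\kappa$ is a symbol, \eqref{kernel} with $j=0$ bounds three of the four terms by $t^{-1}\|\phi\|_{L^1}$. The fourth contains $(\kappa/\xi)\widehat\alpha_0$ and is covered by $j=1$. This proves \eqref{est2}.

\step{Step 3: the resonance.} In the fourth term, write
$$
\frac\kappa\xi\widehat\alpha_0=(1-\chi)\frac\kappa\xi\,\widehat\alpha_0+\chi\kappa\,\frac{\widehat\alpha_0-\overline{c_0}M}\xi+\overline{c_0}M\chi\frac\kappa\xi .
$$
Since $(1-\chi)\kappa/\xi$ is a symbol, the first piece contributes $\lesssim t^{-1}\|\phi\|_{L^1}$, as in Step 2. By \eqref{low}, the second piece is $\|\phi\|_{L^{1,1}}$ times a symbol. Apply \eqref{kernel} without $\overline{\widetilde f_\xi(s)}$ to the last two pieces, with $j=0$ and $j=1$ respectively. They contribute $\lesssim t^{-1}\|\phi\|_{L^{1,1}}+(t^{-1}+t^{-2/3})|M|$. As $|M|\lesssim\|\phi\|_{L^1}$, this proves \eqref{est3}, and with it Theorem \ref{L1}.\qed

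\subsection{End of the proof of Theorem \ref{main}}
Let $\delta=\min(1,\epsilon/2)$. By the Cauchy-Schwarz inequality,
$$
|M|\lesssim\|\phi\|_{L^1}\le\|\phi\|_{L^{1,\delta}}\lesssim_\epsilon\|\phi\|_{L^{2,1+\epsilon}},\qquad \|\phi\|_{L^{1,1}}\lesssim_\epsilon\|\phi\|_{L^{2,2+\epsilon}} .
$$
So \eqref{est1} and \eqref{est2} give (i) and (iv), while \eqref{est1} and \eqref{est3} give (ii) and (iii).\qed

\section{Scattering theory}\label{secscat}

This section proves Theorem \ref{eigen}. We begin with uniqueness.

\subsection{Absence of outgoing solutions}

\begin{lem}\label{unique}
A scattering solution with $F=0$ and $\gamma_-=0$ vanishes identically.
\end{lem}

\begin{proof}
By Lemma \ref{green}, $\gamma_+=0$. So $\sqrt r\,(a,b)$ and its derivative tend to $0$. They solve a first order system which is an $O(r^{-2})$ perturbation of a constant one, with eigenvalues $\pm i\xi$ and $\pm\kappa$. Suppose that $(a,b)\ne0$. By Levinson's theorem, after multiplication by a constant, $(a,b)$ is real,
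$$
\sqrt r\,e^{\kappa r}(a,b)\to(-\kappa^2,\xi^2),
$$
and $a',b'$ decay exponentially. Let $(r_0,\infty)$ be the largest half-line on which $b>0>a$. There,
$$
\big(r\rho^2(b/\rho)'\big)'=-\xi^2r\rho\,a>0,\qquad \big(r\rho^2(-a/\rho)'\big)'=r\rho\,(\kappa^2b-2\rho^2a)>0 .
$$
Thus $r\rho^2(b/\rho)'$ and $r\rho^2(-a/\rho)'$ increase to $0$, and are negative. The positive functions $b/\rho$ and $-a/\rho$ are then decreasing on $(r_0,\infty)$, so neither can vanish at $r_0$. Hence $r_0=0$. But $r\rho^2(b/\rho)'$ tends to $0$ at the origin, so it cannot be negative and increasing on $(0,\infty)$.
\end{proof}

\subsection{An equivalent formulation}
The system \eqref{stat} is equivalent to
$$
(A-\xi^2)b=\xi^2(a-b),\qquad (B+\xi^2)(a-b)=qb+\xi^{-2}F .
$$
Set $y=\xi r$, $b=\rho(r)u(y)$ and $a-b=\rho(r)v(y)$. From now on primes denote $\partial_y$, and $\rho,n,q$ are evaluated at $r=y/\xi$. With $w=y\rho^2$, we have $\rho^{-1}A\rho=\xi^2P$ and $\rho^{-1}(B+\xi^2)\rho=Q$, where
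$$
P=-\frac1w\partial_yw\,\partial_y=-\partial_y^2-\frac ny\partial_y,\qquad Q=\xi^2(P+1)+2\rho^2 .
$$
So \eqref{stat} is the case $f=0$, $g=\xi^{-2}F/\rho$ of
\begin{equation}\label{system}
(P-1)u-v=f,\qquad Qv-qu=g .
\end{equation}

Call $u$ \emph{regular} if $u\in C^2([0,\infty))$ and $u'(0)=0$. For continuous $h$, the regular solutions of $Pu=h$ are given by
\begin{equation}\label{volterra}
u'(y)=-\int_0^y\frac{w(s)}{w(y)}h(s)\dd s,\qquad\text{where}\quad 0\le\frac{w(s)}{w(y)}\le\frac sy
\end{equation}
because $\rho$ is increasing. By Volterra iteration, an equation $Pu+Vu=h$ with continuous $V$ and $h$ has exactly one regular solution for each value of $u(0)$.

We use the weights and norms
\begin{align*}
\omega&=\jb y^{-1/2}+\xi\jb y^{-3/2},&\|u\|_\omega&=\sup\frac{|u|+|u'|}\omega,& I(f)&=\int_0^\infty\frac{|f|}\omega\dd y,\\
\nu&=\jb r^{-3/2}\omega,&\|v\|_\nu&=\sup\frac{\jb\xi^2|v|+\xi|v'|}\nu .
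\end{align*}
Since $\rho\sim y/(\xi+y)$, we have, uniformly in $\xi>0$,
\begin{equation}\label{weights}
\omega(y)\sim w(\max(1,y))^{-1/2},\qquad \rho\,\omega\lesssim m(\xi,r).
\end{equation}
Finally, for a function $u$ of $y$ we set $u_\pm=\frac12e^{\mp iy}(u\mp iu')$, so that
\begin{equation}\label{waves}
u=\sum_\pm e^{\pm iy}u_\pm,\qquad u'=\sum_\pm\pm ie^{\pm iy}u_\pm,\qquad |u_\pm'|=\tfrac12|u''+u| .
\end{equation}
We write $\ell_\pm(u)=\lim_{y\to\infty}\sqrt y\,u_\pm(y)$ when these limits exist.

\subsection{Inversion of the two scalar operators}

\begin{lem}[The oscillatory equation]\label{open}
Let $f$ be continuous with $I(f)<\infty$, and let $\gamma\in\mathbb C$. There is exactly one regular solution of $(P-1)u=f$ with $\ell_-(u)=\gamma$. It satisfies $\|u\|_\omega\lesssim|\gamma|+I(f)$.
\end{lem}

\begin{proof}
Let $u$ be any regular solution, and let $N=(|u|+|u'|)/\omega$. We claim that $\ell_\pm(u)$ exist and
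\begin{equation}\label{harnack}
\sup N\lesssim\inf N+I(f),\qquad \inf N\lesssim|\ell_+(u)|+|\ell_-(u)|\lesssim\sup N .
\end{equation}

On $[0,1]$, let $S=\sup_{[0,1]}|u|$. By \eqref{volterra}, $|u'(y)|\le\frac y2S+\int_0^1|f|$. Hence $S\le|u(y_0)|+\frac14S+\int_0^1|f|$ for every $y_0\in[0,1]$. Since $\omega\sim\omega(1)$ there, we get $N(y)\lesssim N(y_0)+I(f)$ for $y,y_0\in[0,1]$.

On $[1,\infty)$, let $z=\sqrt w\,u$. We have $(\sqrt w)'/\sqrt w=n/2y$, so $N\sim|z_+|+|z_-|$ by \eqref{weights}. By Lemma \ref{coef},
$$
|z''+z|=\Big|\frac{n^2-2n+2r\partial_rn}{4y^2}\,z-\sqrt wf\Big|\lesssim\frac{|z_+|+|z_-|}{y^2}+\frac{|f|}\omega .
$$
By \eqref{waves} and Gronwall's lemma, applied in both directions, $N(y)\lesssim N(y_0)+I(f)$ for $y,y_0\ge1$. Moreover $z_\pm$ converge at infinity, and their limits are $\ell_\pm(u)$ because $w/y\to1$. This proves \eqref{harnack}.

Let $u_1$ be the regular solution with $u_1(0)=0$. By \eqref{harnack}, $|\ell_-(u_1)|+\|u_1\|_\omega\lesssim I(f)$. Let $u_0$ be the regular solution of $(P-1)u_0=0$ with $u_0(0)=1$. It is real, so $|\ell_+(u_0)|=|\ell_-(u_0)|$, and \eqref{harnack} gives $0<\|u_0\|_\omega\lesssim|\ell_-(u_0)|$. The solution we seek is therefore
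\[
u=u_1+\frac{\gamma-\ell_-(u_1)}{\ell_-(u_0)}\,u_0 .\qedhere
\]
\end{proof}

\begin{lem}[The coercive equation]\label{closed}
Let $g$ be continuous with $\sup|g|/\nu<\infty$. There is exactly one regular solution of $Qv=g$ tending to $0$ at infinity. It satisfies $\|v\|_\nu\lesssim\sup|g|/\nu$.
\end{lem}

\begin{proof}
We may assume that $g$ is real and $|g|\le\nu$. We work in the variable $r$, in which
$$
Q=-\partial_r^2-\frac nr\partial_r+2\rho^2+\xi^2 .
$$
At a negative minimum of a regular function $v$, including one at $r=0$, we have $Qv<0$. So the maximum principle holds, and uniqueness follows.

\step{A barrier.} By Lemma \ref{coef}, $Q(1+n)=4+\xi^2(1+n)\ge2\jb\xi^2$. Direct differentiation gives $|\partial_r^2\nu|+r^{-1}|\partial_r\nu|\lesssim\jb\xi^2\nu$. Let $\nu_\eta(r)=\nu(\eta r)$. Since $n$ and $r\partial_rn$ are bounded,
$$
Q\big((1+n)\nu_\eta\big)\ge(2-C\eta^2)\jb\xi^2\nu_\eta .
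$$
Fix $\eta\in(0,1)$ with $C\eta^2\le1$. The regular function $\Theta=\jb\xi^{-2}(1+n)\nu_\eta$ then satisfies $Q\Theta\ge\nu$ and $\Theta\lesssim\jb\xi^{-2}\nu$.

\step{Existence.} On regular solutions of $Qv=g$, the affine map $v(0)\mapsto v(R)$ is injective by the maximum principle. So there is a solution $v_R$ with $v_R(R)=0$, and $|v_R|\le\Theta$ on $[0,R]$. Along a sequence $R\to\infty$ the values $v_R(0)$ converge, and we obtain a solution with $|v|\le\Theta$.

\step{The derivative.} The equation now gives $|\partial_r(w\partial_rv)|\lesssim w\nu$. For $r\le1$ we integrate from the origin, noting that $w\nu\sim w\omega$ is comparable to an increasing function by \eqref{weights}. For $r\ge1$, both $w$ and $\nu$ are comparable to constants on $[r,r+1]$. By the mean value theorem, this interval contains a point where $|\partial_rv|\lesssim\nu$, and we integrate from that point. In both cases $\xi|v'|=|\partial_rv|\lesssim\nu$.
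\end{proof}

\subsection{The coupled system at a fixed frequency}
Let $X$ be the Banach space of pairs $(u,v)$ of regular functions with finite norm
$$
\sup\jb y^{1/2}\big(|u|+|u'|+|u''|\big)+\sup\jb y^2\big(|u''+y^{-1}u'+u|+|v|+|v'|+|v''|\big).
$$
Let $Y$ be the space of continuous functions with finite norm $\sup\jb y^2|f|$. The functionals $\ell_\pm(u)$ are bounded on $X$, as \eqref{waves} applied to $\sqrt y\,u$ shows. None of these objects depends on $\xi$. Define
$$
\mathcal L_\xi(u,v)=\big((P-1)u-v,\ Qv-qu,\ \ell_-(u)\big).
$$

\begin{prop}\label{fredholm}
For every $\xi>0$, the operator $\mathcal L_\xi:X\to Y\times Y\times\mathbb C$ is an isomorphism. Its inverse is a $C^1$ function of $\xi$.
\end{prop}

\begin{proof}
By Lemma \ref{coef}, $n(y/\xi)-1$ and $q(y/\xi)$ are $C^1$ functions of $\xi$ with values in $Y$. Hence $\mathcal L_\xi$ is bounded and is $C^1$ in $\xi$, and it suffices to prove that it is bijective.

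For fixed $\xi$, the weights $\omega$ and $\nu$ are comparable to $\jb y^{-1/2}$ and $\jb y^{-2}$. If the term $qu$ is removed, the operator becomes bijective. Indeed, we find $v$ by Lemma \ref{closed}, then $u$ by Lemma \ref{open}, and we bound the second derivatives by the equations and \eqref{volterra}. The map $(u,v)\mapsto qu$ is compact from $X$ to $Y$ by the Arzel\`a-Ascoli theorem, since $qu=O(\jb y^{-5/2})$. So $\mathcal L_\xi$ is Fredholm of index zero.

Suppose that $\mathcal L_\xi(u,v)=(0,\xi^{-2}F/\rho,\gamma)$ with $F\in\mathcal D$. Then $(a,b)=(\rho(u+v),\rho u)$ is a scattering solution with amplitudes $\ell_\pm(u)$. Indeed, \eqref{asym} follows from \eqref{waves}. Moreover $(a,b)e^{i\theta}$ is a bounded solution on $\mathbb R^2\setminus\{0\}$ of an elliptic system with coefficients smooth on $\mathbb R^2$, so its singularity at the origin is removable. In particular $\mathcal L_\xi$ is injective by Lemma \ref{unique}, and hence bijective.
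\end{proof}

The last paragraph and Lemma \ref{unique} also prove Theorem \ref{eigen}(i).

\subsection{Bounds uniform in the frequency}
From now on $(u,v)=\mathcal L_\xi^{-1}(0,0,1)$, so that $b_\xi=\rho u$ and $a_\xi=\rho(u+v)$. A dot denotes $\xi\partial_\xi$ at fixed $y$.

\begin{prop}\label{uniform}
For all $\xi>0$,
$$
\|u\|_\omega+\|v\|_\nu+\|\dot v\|_\nu\lesssim1,\qquad \|\dot u\|_\omega\lesssim\min(1,\xi).
$$
\end{prop}

\begin{proof}
For $\xi$ in a compact subset of $(0,\infty)$, this follows from Proposition \ref{fredholm}. We may therefore assume that $\varepsilon=\xi\jb\xi^{-2}$ is small.

\step{Step 1: an a priori estimate.} Let $\mathcal L_\xi(\widetilde u,\widetilde v)=(f,g,\gamma)$. We have $q\omega\lesssim\nu$ and $\int_0^\infty\jb r^{-3/2}\dd y\sim\xi$. Lemmas \ref{closed} and \ref{open}, applied to \eqref{system}, thus give
$$
\|\widetilde v\|_\nu\lesssim\|\widetilde u\|_\omega+\sup\frac{|g|}\nu,\qquad \|\widetilde u\|_\omega\lesssim|\gamma|+I(f)+\varepsilon\|\widetilde v\|_\nu .
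$$
These norms are finite on $X$ and $\varepsilon$ is small, so
$$
\|\widetilde u\|_\omega\lesssim|\gamma|+I(f)+\varepsilon\sup\frac{|g|}\nu .
$$
In particular $\|u\|_\omega+\|v\|_\nu\lesssim1$. By \eqref{volterra}, it follows that $|u'|\lesssim\min(1,y)\,\omega$.

\step{Step 2: the derivative.} On a function of $r$ alone, the dot acts as $-r\partial_r$. Differentiating $\mathcal L_\xi(u,v)=(0,0,1)$ and using $Qv=qu$, we find $\mathcal L_\xi(\dot u,\dot v)=(f,g,0)$, where
$$
f=-\xi^{-1}(\partial_rn)u',\qquad g=(4\rho^2-r\partial_rq)v-\xi(\partial_rn)v'-(2q+r\partial_rq)u .
$$
By Lemma \ref{coef} and Step 1,
$$
|g|\lesssim\nu,\qquad I(f)\lesssim\int_0^\infty\jb r^{-3}\min(1,\xi r)\dd r\lesssim\min(1,\xi).
$$
Since $\varepsilon\le\min(1,\xi)$, Step 1 applied to $(\dot u,\dot v)$ completes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{eigen}}
For (ii), take
$$
b_\pm=\rho u_\pm,\qquad a_+=\rho(u_++e^{-iy}v),\qquad a_-=\rho u_- .
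$$
The operator $\xi\partial_\xi$ at fixed $r$ is the dot plus $y\partial_y$. By Proposition \ref{uniform}, the functions $u_\pm$, $v$, $\dot u_\pm$ and $\dot v$ are $\lesssim\omega$ in modulus, and
$$
|yv|+|yv'|=r\big(\xi|v|+\xi|v'|\big)\lesssim r\nu\le\omega .
$$
By \eqref{waves} and the equation $(P-1)u=v$, we also have $2|yu_\pm'|=|nu'+yv|\lesssim\omega$. Since $\rho\omega\lesssim m$, this proves (ii).

For (iii), let $\xi\le2$, so that $\omega\lesssim1$. Then
$$
|\xi\partial_\xi(b_\xi/\rho)|=|\dot u+yu'|\lesssim\xi\jb r,\qquad |\partial_r(b_\xi/\rho)|=\xi|u'|\lesssim\xi .
$$
The first bound gives $|\partial_\xi b_\xi|\lesssim\jb r$ and shows that $b_\xi/\rho$ has a limit as $\xi\to0$. The second shows that this limit does not depend on $r$.\qed

\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bouclet. Low frequency estimates and local energy decay for asymptotically Euclidean Laplacians. \emph{Comm. Partial Differential Equations} 36, 2011.

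\bibitem{BR} J.-M. Bouclet and J. Royer. Local energy decay for the damped wave equation. \emph{J. Funct. Anal.} 266, 2014.

\bibitem{BP} V. S. Buslaev and G. S. Perelman. Scattering for the nonlinear Schr\"odinger equation: states close to a soliton. \emph{St. Petersburg Math. J.} 4, 1993.

\bibitem{CEQ} X. Chen, C. M. Elliott and T. Qi. Shooting method for vortex solutions of a complex-valued Ginzburg-Landau equation. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 124, 1994.

\bibitem{CL} E. A. Coddington and N. Levinson. \emph{Theory of Ordinary Differential Equations}. McGraw-Hill, 1955.

\bibitem{CGP} C. Collot, P. Germain and E. Pacherie. Estimates for the Gross-Pitaevskii equation linearized around a vortex. arXiv:2503.02953, 2025.

\bibitem{Fe} H. Feshbach. Unified theory of nuclear reactions. \emph{Ann. Physics} 5, 1958.

\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai. Scattering for the Gross-Pitaevskii equation. \emph{Math. Res. Lett.} 13, 2006.

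\bibitem{He} E. Heinz. Beitr\"age zur St\"orungstheorie der Spektralzerlegung. \emph{Math. Ann.} 123, 1951.

\bibitem{HH} R.-M. Herv\'e and M. Herv\'e. \'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg-Landau. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11, 1994.

\bibitem{KS} J. Krieger and W. Schlag. Stable manifolds for all monic supercritical focusing nonlinear Schr\"odinger equations in one dimension. \emph{J. Amer. Math. Soc.} 19, 2006.

\bibitem{LS} O. Landoulsi and S. Shahshahani. The distorted Fourier transform for the linearized Gross-Pitaevskii equation in the hyperbolic plane. arXiv:2509.26590, 2025.

\bibitem{LSS} J. L\"uhrmann, W. Schlag and S. Shahshahani. On the Gross-Pitaevskii evolution linearized around the degree-one vortex. arXiv:2503.07345, 2025.

\bibitem{PP} J. M. Palacios and F. Pusateri. Linearized dynamic stability for vortices of Ginzburg-Landau evolutions. arXiv:2409.04393, 2024.

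\bibitem{St} E. M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{Te} G. Teschl. \emph{Mathematical Methods in Quantum Mechanics}, second edition. American Mathematical Society, 2014.

\bibitem{WX} M. I. Weinstein and J. Xin. Dynamic stability of vortex solutions of Ginzburg-Landau and nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.} 180, 1996.

\end{thebibliography}
\end{document}
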